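\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Sim}{\operatorname{Sim}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prp}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\subjclass[2020]{Primary 53A20; Secondary 53C12, 53C18, 53C24}
\keywords{projective structures, conformal connections, geodesic rigidity, conformal products}
\title[Conformal connections in all dimensions]{Geodesic rigidity of conformal connections in all dimensions}
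\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on a closed negatively curved manifold of any dimension $n\geq 2$ every Weyl structure is determined by its unparametrised geodesics. More generally, a closed manifold with infinite fundamental group has this property if and only if it admits no conformal product structure. For aspherical manifolds whose fundamental group has no non-trivial abelian normal subgroup, we show that the property holds if and only if no Riemannian metric has reducible holonomy.
\end{abstract}
\maketitle

\section{Introduction}

A \textit{Weyl structure} on a manifold $M$ consists of a conformal structure $[g]$ and a torsion-free connection $\nabla$ preserving it. We call $M$ \textit{rigid} if any two Weyl structures on $M$ with the same unparametrised geodesics coincide. Mettler~\cite{Me} proved by twistor methods that closed oriented surfaces of negative Euler characteristic are rigid. For Levi-Civita connections this was known from~\cite{MT2}, and Matveev~\cite{Ma} treated Levi-Civita connections in all dimensions. He showed that a closed manifold with two non-proportional metrics sharing their geodesics has finite fundamental group or carries a metric which is locally a product. In particular, it carries no metric of negative curvature.

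Here we prove the common generalisation of these results: every closed manifold of dimension $n\geq 2$ which admits a metric of negative sectional curvature is rigid. It is enough that the manifold be aspherical with word-hyperbolic fundamental group (Corollary~\ref{cor}). We also identify the obstruction to rigidity. A closed manifold with infinite fundamental group is rigid if and only if it has no conformal product structure in the sense of Belgun and Moroianu~\cite{BM} (Theorem~\ref{criterion}). If it is aspherical and its fundamental group has no non-trivial abelian normal subgroup, then it is rigid if and only if it has no metric with reducible holonomy (Theorem~\ref{aspherical}).

Two difficulties are absent from the Riemannian problem. First, conformal connections on closed manifolds need not be complete, so global arguments with geodesics are unavailable. We replace them with a stability argument for compact leaves. Second, conformal products obey no de Rham theorem, as Hopf manifolds show. Restrictions on them were obtained for special conformal classes, such as those of Einstein metrics~\cite{MP} and of constant curvature metrics~\cite{J1}. Further results cover closed connections~\cite{Ko} and analytic structures on simply connected manifolds~\cite{J2}. We have to allow arbitrary smooth conformal classes and connections. This is done with a leafwise Yamabe equation and an estimate for the hyperspheres which lift to the leaves.

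\section{Projectively equivalent conformal connections}

Manifolds are smooth and connected. Throughout, $M$ is closed of dimension $n$, and $\Gamma=\pi_1(M)$ acts on the universal cover $\tM$. A Weyl structure satisfies $\nabla g=2\beta\otimes g$ for a $1$-form $\beta$. It is \textit{closed} if $\d\beta=0$. Two Riemannian metrics form a \textit{Riemannian pair} if they have the same unparametrised geodesics and are not constant multiples of each other.

\subsection{Conformal products}

A \textit{conformal product structure} is a splitting $TM=E_1\oplus E_2$ into the tangent bundles of foliations $\F_1,\F_2$ of dimensions $p,q\geq 1$, together with conformal classes $[g_i]$ on $E_i$, each invariant under the holonomy of the other foliation. Equivalently, both foliations are totally umbilical for $g_1+g_2$. The structure is \textit{Riemannian} if $g_1$ and $g_2$ can be chosen holonomy invariant, so that $g_1+g_2$ is locally a product.

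By~\cite[\S4]{BM} there is a $[g_1+g_2]$-conformal connection for which $E_1$ and $E_2$ are parallel. It also preserves $[g_1+2g_2]$. Hence a manifold with a conformal product structure is not rigid.

\subsection{The comparison tensor}

For the rest of this section let $n\geq 3$, and let $([g],\nabla)$ and $([\hat g],\hat\nabla)$ be distinct Weyl structures with the same unparametrised geodesics. By Weyl's criterion, $\hat\nabla_XY=\nabla_XY+\varphi(X)Y+\varphi(Y)X$ for a $1$-form $\varphi$. Define the positive self-adjoint endomorphism $L$ by $g(X,Y)=\hat g(LX,Y)$. For a vector $X$ and a covector $\mu$ write $X\odot\mu=X\otimes\mu+\mu^\sharp\otimes X^\flat$. Differentiating $L=\hat g^{-1}g$ gives
\begin{equation}\label{main}
\nabla_XL=\alpha(X)L+X\odot\mu,\qquad \alpha=2(\beta-\hat\beta-\varphi),\quad \mu=-\varphi\circ L .
\end{equation}
If $L$ were scalar everywhere, then $\mu=0$ and the two structures would agree. So $L$ is not everywhere scalar. Let $\lambda_1\leq\dots\leq\lambda_n$ be its eigenvalues.

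\begin{lemma}\label{closed}
The form $\alpha$ is closed. Moreover, $\d\beta=0$ at every point where $L$ has at least three distinct eigenvalues.
\end{lemma}

\begin{proof}
Put $A_X=\nabla_X\mu-\alpha(X)\mu$. The curvature $R$ of $\nabla$ satisfies
\begin{equation}\label{integr}
[R(X,Y),L]=\d\alpha(X,Y)L+Y\odot A_X-X\odot A_Y .
\end{equation}
Take $X=e_i$ and $Y=e_j$, with $i\neq j$, from an orthonormal eigenbasis of $L$. The left side has zero diagonal. The $k$-th diagonal entry with $k\neq i,j$ gives $\d\alpha(e_i,e_j)=0$. The $j$-th then gives $A_{e_i}(e_j)=0$, so $A$ is diagonal.

Writing $R_{ijkl}=g(R(e_i,e_j)e_k,e_l)$, we conclude that $(\lambda_k-\lambda_l)R_{ijkl}=0$ unless $\{k,l\}=\{i,j\}$. Choose $k$ with $\lambda_k\neq\lambda_i,\lambda_j$. The Bianchi identity $R_{ijkk}+R_{jkik}+R_{kijk}=0$ reduces to $R_{ijkk}=0$, and $R_{ijkk}=-\d\beta(e_i,e_j)$.
\end{proof}

We rescale $\hat g$ on $\tM$ so that $\alpha=0$. Then $\gamma^*L=\rho'(\gamma)L$ for a character $\rho':\Gamma\to\R^+$. If $\nabla$ is closed, we also choose $g$ on $\tM$ with $\beta=0$, so that $\gamma^*g=\rho(\gamma)^2g$ for a character $\rho$. In that case $g$ and $g(L^{-1}\cdot,\cdot)/\det L$ have Levi-Civita connections $\nabla$ and $\hat\nabla$.

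We record three consequences of~\eqref{main} with $\alpha=0$, valid in all dimensions at least two.
\begin{itemize}
\item[(i)] A simple eigenvalue $\lambda$ with unit eigenvector $e$ has $\d\lambda=2\mu(e)e^\flat$.
\item[(ii)] Where $L$ is scalar, $A=\nabla\mu$ is diagonal in every orthonormal basis, hence a multiple of $g$.
\item[(iii)] If $L-c\,\Id$, $\mu$ and $A$ vanish at one point, then $L\equiv c\,\Id$.
\end{itemize}
For (iii), a contraction of~\eqref{integr} expresses the trace-free part of $A$ linearly in $L$. The Ricci identity for $\mu$ then closes a linear first order system for $(L,\mu,\tr A)$.

The next lemma is the local part of an argument of Matveev and Topalov~\cite{MT1,Ma}.

\begin{lemma}\label{order}
If $x,y$ lie in a geodesically convex subset of $\tM$, then $\lambda_j(x)\leq\lambda_{j+1}(y)$. Either the set $\{\lambda_j=\lambda_{j+1}\}$ is nowhere dense, or $\lambda_j$ and $\lambda_{j+1}$ are equal to one constant on $\tM$.
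\end{lemma}

\begin{proof}
By~\eqref{main}, the polynomial $\det(L-t)\,g((L-t)^{-1}v,v)/g(v,v)$ in $t$ is unchanged as $v$ moves along the geodesic flow. Its roots $t_j(v)$ satisfy $\lambda_j\leq t_j(v)\leq\lambda_{j+1}$, which proves the first claim.

Thus $\lambda_j$ is locally constant on the interior $U$ of $\{\lambda_j=\lambda_{j+1}\}$. At every point near $\overline U$, the root $t_j$ is therefore constant on an open set of directions. This is impossible where $\lambda_j<\lambda_{j+1}$. So $U$ is closed.
\end{proof}

Consequently, either $\nabla$ is closed, or $L$ has at most two distinct eigenvalues at every point. In the closed case we use the \textit{splitting theorem}~\cite{Ma},~\cite[Theorems 1--3]{BoM}. It states the following. Suppose the characteristic polynomial of $L$ is a product $P_1P_2$ of factors which are coprime at every point. Then there are local coordinates $(x,y)$ in which
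\[
L=L_1(x)\oplus L_2(y),\qquad g=h_1(P_2(L_1)\cdot,\cdot)+h_2(P_1(L_2)\cdot,\cdot).
\]
Here $h_1(x)$ and $h_2(y)$ are pseudo-Riemannian metrics, and $L_i$ has characteristic polynomial $P_i$ and solves~\eqref{main} for $h_i$ with $\alpha=0$.

\subsection{Colliding eigenvalues}

We need the following local models; compare~\cite{Ma3} for the Riemannian case.

\begin{lemma}\label{model}
Suppose that $\lambda=\lambda_j$ is not constant near $z$ and that $c=\lambda(z)$ has multiplicity $m\geq2$. Assume that $\nabla$ is closed or that $m=n$. Then there are coordinates $(x,y)\in\R^m\times\R^{n-m}$ centred at $z$ in which $\lambda$ depends on $x$ only and, for a suitable sign,
\begin{itemize}
\item[(a)] $\pm(\lambda-c)=|x|-x_1$, or
\item[(b)] $\pm(\lambda-c)=|x|^2+O(|x|^3)$, with differential $\d|x|^2+O(|x|^2)$.
\end{itemize}
The eigenvalue $\lambda$ is simple where $\lambda\neq c$. In case \textup{(a)} it is simple on $\{x_1=|x|>0\}$ if and only if $m=2$. Case \textup{(a)} does not occur if $L-c$ has rank at most one near $z$.
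\end{lemma}

\begin{proof}
By the splitting theorem we may assume $L(z)=c\,\Id$. Use normal coordinates and a radially parallel frame. Integrating~\eqref{main} along rays gives
\[
L-c=x\odot b(x),\qquad b(x)=\int_0^1\mu(tx)\,\d t .
\]
The eigenvalues of $L-c$ are $\langle x,b\rangle\pm|x||b|$ and $m-2$ zeros.

If $b(0)\neq0$, choose a smooth rotation $O(x)$ taking $b/|b|$ to the first basis vector. In the coordinates $|b(x)|O(x)x$ the first two eigenvalues become $x_1\pm|x|$. This is (a).

If $b(0)=0$, then $b=\frac a2x+O(|x|^2)$ by (ii), and $a\neq0$ by (iii). So one eigenvalue has the form (b) after rescaling $x$. Its gradient lines converge to $z$. By (i) the other eigenvalues are constant along these lines, and hence equal to $c$.
\end{proof}

The next lemma replaces completeness. Its contraction argument is in the spirit of Fried~\cite{Fr}.

\begin{lemma}\label{exact}
Suppose that $\nabla$ is closed and that some eigenvalue $\lambda=\lambda_j$ is multiple at a point near which it is not constant. Then $\rho$ and $\rho'$ are trivial.
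\end{lemma}

\begin{proof}
By Lemma~\ref{order}, $\lambda$ is simple on a dense open set $M'=M\setminus\Lambda$. Let $\Lambda_0\subset\Lambda$ consist of the points near which $\lambda$ is not constant. By Lemma~\ref{model}, both $\Lambda_0$ and $\Lambda\setminus\Lambda_0$ are compact.

By the splitting theorem, the orthogonal complement of the $\lambda$-eigenline is tangent to a foliation $\F$ of $M'$. On the lift of $M'$ there is a local transverse coordinate $\xi$, unique up to sign and translation, with
\[
|\d\xi|_g^2=\lambda^{n-1}\Big/\prod_{i\neq j}|\lambda_i-\lambda| .
\]
The function $\ell=\log\lambda$ depends on $\xi$ only, and $\Gamma$ scales $\d\xi$ by $\pm\rho$. Fix a metric $g_0\in[g]$ on $M$ and write $g=\mathrm e^{2\sigma}g_0$. Then $\mathrm e^{2\sigma}|\ell''|$ is a continuous function on $M'$. Over a compact subset of $M'$, each point $z$ is the centre of a flow box of fixed $g_0$-size whose $\xi$-width is comparable to $\mathrm e^{\sigma(z)}$.

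\textit{Step 1.} Let $\mathcal Z$ be the union of the local sets $\{\lambda=c\}$ of Lemma~\ref{model} around the points of $\Lambda_0$, together with the leaves of $\F$ which meet them. These leaves arise from model (a) with $m=2$, so they have $\ell'=0\neq\ell''$. We claim that $\mathcal Z$ is compact.

Let $T$ be a small compact neighbourhood of $\Lambda$. The models show that $\mathcal Z\cap T$ is closed. It therefore suffices to bound $\mathrm e^{2\sigma}|\ell''|$ from below on $\mathcal Z\setminus T$. Indeed, a limit point then lies on a nondegenerate critical plaque of $\ell$, and such a plaque is isolated.

Suppose instead that $\mathrm e^{2\sigma}|\ell''|\to0$ along $z_k\in\mathcal Z\setminus T$. Join $\partial T$ to $z_k$ by a path in a leaf, staying outside the interior of $T$. Lift the paths so that they start in a fixed compact set. As $|\ell''|$ is constant on leaves, $\sigma(z_k)\to-\infty$. Replace $z_k$ by a point where $\sigma$ is smallest on the $k$-th path.

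The holonomy along this path is defined on a $\xi$-interval of length comparable to $\mathrm e^{\sigma(z_k)}$. For large $k$, the value $|\ell''|$ lies between two fixed positive constants on that interval. So on a $g_0$-ball of fixed radius about $z_k$, the function $\mathrm e^{2\sigma}|\ell''|$ is positive and tends to $0$ uniformly as $k\to\infty$. This is absurd at an accumulation point of the $z_k$ in $M'$.

\textit{Step 2.} A component $Z$ of $\mathcal Z$ is a compact submanifold, possibly with boundary. Either it has codimension at least two, or it is a hypersurface with non-empty boundary. So if $U$ is a regular neighbourhood of $Z$, then $U\setminus Z$ is connected and $\pi_1(U\setminus Z)\to\pi_1(U)$ is onto.

Since $\lambda$ is constant along $Z$, the character $\rho'$ is trivial on $\pi_1(U)$. The function $\lambda$ has a strict extremum along $Z$ and no other critical points nearby. Thus its nearby level sets are connected compact leaves. On each of them $|\ell'|$ is a non-zero constant, so $\rho$ is trivial on $\pi_1(U)$ too.

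\textit{Step 3.} Let $V$ be the union of $\mathcal Z$ and all compact leaves on whose fundamental group $\rho$ is trivial. The holonomy of such a leaf is at most $\xi\mapsto-\xi$, so $V$ is open. Let $V_0$ be a component of $V$ meeting $\mathcal Z$. Collapsing the compact leaves and the components of $\mathcal Z$ turns $V_0$ into a $1$-manifold with non-empty boundary.

If this quotient is $[0,1]$, then $V_0=M$. In that case $\Gamma$ is generated by the fundamental groups of the two ends, and both characters are trivial on these. It remains to exclude $[0,1)$. Then the leaves $N_t$ accumulate, as $t\to1$, only outside $V$, and in particular not on $\Lambda_0$.

They do not accumulate at a point of $\Lambda\setminus\Lambda_0$ either. Near such a point $\lambda\equiv c$, and Lemma~\ref{model} applies to an adjacent eigenvalue $\lambda'$ colliding with $\lambda$. In both models $|\d\lambda'|^2\geq\mathrm{const}\cdot|\lambda'-c|$. So the gradient lines of $\lambda'$ from nearby points converge to $\{\lambda'=c\}\subset\Lambda$. They lie in leaves of $\F$, and these leaves are therefore non-compact.

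Hence $N_t$ stays in a compact subset of $M'$. Let $z_t$ minimise $\sigma$ on a lift of $N_t$. Then $N_t$ has a foliated collar of $\xi$-width comparable to $\mathrm e^{\sigma(z_t)}$. This collar lies in $V$ and contains a $g_0$-ball of fixed radius about $z_t$. So the points $z_t$ accumulate in $V$, a contradiction.
\end{proof}

\begin{prp}\label{reduction}
A closed manifold of dimension $n\geq3$ which is not rigid carries a conformal product structure or a Riemannian pair.
\end{prp}

\begin{proof}
Suppose first that $\lambda_j<\lambda_{j+1}$ everywhere, for some $j$. Split $TM=E_1\oplus E_2$ accordingly. If $\nabla$ is closed, the splitting theorem gives definite metrics $h_1,h_2$ which $\Gamma$ multiplies by constants. They define a conformal product structure. If $\nabla$ is not closed, then $L$ has just two eigenvalues $\lambda,\lambda'$. For sections $X,Y$ of $E_1$, the $E_2$-component of~\eqref{main} reads
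\begin{equation}\label{umb}
(\lambda-\lambda')(\nabla_XY)_{E_2}=g(X,Y)(\mu^\sharp)_{E_2}.
\end{equation}
So $E_1$ is integrable with totally umbilical leaves, and so is $E_2$.

Now suppose that there is no such $j$. Since $L$ is not everywhere scalar, Lemma~\ref{order} gives an eigenvalue $\lambda$ which is multiple at a point near which it is not constant. If $\nabla$ is closed, then $g$ and $L$ descend to $M$ by Lemma~\ref{exact} and yield a Riemannian pair.

If $\nabla$ is not closed, the other eigenvalue is a constant $c$ of multiplicity $n-1$, and $\rho'$ is trivial. The points where $\lambda=c$ are of type (b), hence finite in number. Off these points~\eqref{umb} gives a conformal product structure. Near each of them the $\lambda$-eigenlines are radial, because $x\odot b$ has rank one, and the orthogonal leaves are spheres. The conformal class of these spheres is invariant under radial transport and tends to the round one, so it is round.

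By Reeb stability, the complement of small balls about these points is $\Sph^{n-1}\times[0,1]$ or a twisted interval bundle. The gluing maps given by the eigenlines are conformal. Hence $M$ is diffeomorphic to $\Sph^n$ or $\mathbb{RP}^n$. Both carry Beltrami's Riemannian pairs, obtained by pulling back the round metric by projective transformations.
\end{proof}

\section{Flexibility and rigidity of conformal products}

We now fix a conformal product structure on $M$ and representatives $g_1,g_2$. Integrals over $M$ refer to $g_1+g_2$. The letter $C$ denotes constants.

\subsection{Bounded holonomy}

We say that $\F_1$ has \textit{bounded holonomy} if the derivatives of all its holonomy maps are uniformly bounded with respect to $g_2$. The same term is used for $\F_2$. In this case the holonomy along any path is defined on a transverse ball of fixed radius, so the other foliation is an integrable Ehresmann connection. By~\cite{BH1,BH2}, $\tM$ is then a product $N_1\times N_2$ whose factors are tangent to $E_1$ and $E_2$.

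We will consider the hypothesis
\begin{itemize}
\item[(H)] $M$ is aspherical and $\Gamma$ has no non-trivial abelian normal subgroup.
\end{itemize}
Under (H), neither $\Gamma$ nor any subgroup of finite index has a non-trivial solvable normal subgroup. Also, $\Gamma$ is torsion-free of cohomological dimension $n$. So it does not act properly on a contractible manifold of smaller dimension. Considering hyperbolic space, we see that
\begin{equation}\label{cd}
\Gamma\text{ is not a discrete subgroup of }\Conf(\Sph^d)\text{ for }d\leq n-2 .
\end{equation}

We use two classical theorems. The first says that the conformal group of a simply connected manifold of dimension $d\geq2$ acts properly, and so preserves a metric in the conformal class, unless the manifold is conformally $\Sph^d$ or $\R^d$. This is uniformisation for $d=2$ and Ferrand's theorem~\cite{Fe} for $d\geq3$.

The second is Auslander's theorem~\cite[Theorem 8.24]{Ra}. If a discrete subgroup of a Lie group is projected modulo a closed connected solvable normal subgroup, then the closure of its image has solvable identity component. Apply this to the translations and dilations in the similarity group $\Sim(\R^q)$. The preimage in $\Gamma$ of that identity component is solvable and normal. Hence under (H), for any Lie group $G$,
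\begin{equation}\label{aus}
\text{if }\Gamma\subset G\times\Sim(\R^q)\text{ is discrete, then }\Gamma\text{ embeds discretely in }G.
\end{equation}

\begin{lemma}\label{product}
Assume \textup{(H)}, $q\geq 2$ and $\tM=N_1\times N_2$. If $p=1$, assume also that $\F_1$ has bounded holonomy. Then $p\geq2$ and the structure is Riemannian.
\end{lemma}

\begin{proof}
Both factors are contractible. Let $p\geq2$ and suppose that $N_2$ is conformally $\R^q$. By~\eqref{aus}, $\Gamma$ is discrete in $\Conf(N_1)$. Then $\Gamma$ acts properly on $N_1$, or $N_1=\R^p$ and~\eqref{cd} fails. Both are impossible. By symmetry neither factor is $\R^d$, so both carry invariant metrics.

Let $p=1$. Then $\Gamma$ preserves a metric on $N_2$. This needs proof only for $N_2=\R^q$. There an element of ratio different from $1$ would fix a point and give a closed leaf of $\F_1$ with unbounded holonomy. So $\F_1$ is a Riemannian flow. By Carri\`ere~\cite{Ca} its structural Lie algebra is abelian. That is, the closure of the image of $\Gamma$ in $\operatorname{Isom}(N_2)$ has abelian identity component. The kernel of the action on $N_2$ acts freely and properly on $N_1=\R$, so it is cyclic. Now (H) forces $\Gamma$ to embed discretely in $\operatorname{Isom}(N_2)$. This is impossible as $\dim N_2<n$.
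\end{proof}

\subsection{Invariant densities}

In a product chart $(x,y)$ we have $g_2=\mathrm e^{2a(x,y)}\bar g(y)$. The section $\vartheta=\d_xa$ of $E_1^*$ is globally defined. A \textit{density of weight $s$} on $E_2$ is represented by a function $f$ on $M$ relative to $g_2$, and by $\bar f=\mathrm e^{sa}f$ relative to $\bar g$. We put $\D f=\mathrm e^{-sa}\d_x\bar f$. A measurable density is \textit{invariant} if in each chart $\bar f$ agrees almost everywhere with a function of $y$.

The proof of the next lemma differentiates a leafwise uniformising metric transversally, in the spirit of Brunella and Ghys~\cite{BG}. It does not use (H).

\begin{lemma}\label{density}
Let $q\geq3$. Suppose there is a bounded measurable invariant density $\kappa\geq0$ of weight $1$ which does not vanish almost everywhere. Then $\F_1$ has bounded holonomy.
\end{lemma}

\begin{proof}
Let $k=\frac{q+2}{q-2}$ and $c=\frac{4(q-1)}{q-2}$. Let $\Box=-c\Delta+\mathrm{Scal}$ be the conformal Laplacian along the leaves of $\F_2$. It maps densities of weight $\frac{q-2}2$ to densities of weight $\frac{q+2}2$. For a smooth positive density $f\leq C$ of the latter weight, solve
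\begin{equation}\label{heat}
\partial_tv+\Box v+v^k=f,\qquad v|_{t=0}=C_0,
\end{equation}
with a large constant $C_0$. By the maximum principle, $v$ stays between $C_0$ and a positive constant, and $u=-\partial_tv\geq0$.

The solution exists for all $t$ and is smooth on $M$. Indeed, the leafwise heat semigroup is the expectation of a smooth stochastic flow on the compact bundle of orthonormal frames of $E_2$. So it is bounded on each $C^r(M)$ for bounded times~\cite[Chapter V]{IW}, and Duhamel iteration applies.

In a chart,~\eqref{heat} reads $\mathrm e^{2a}\partial_t\bar v+\Box_{\bar g}\bar v+\bar v^k=\bar f$. Put $w=\D v/v=\d_x\log\bar v$ and $\bar u=-\mathrm e^{2a}\partial_t\bar v$. Differentiating in $x$ and multiplying by $\bar v$ gives
\[
\mathrm e^{2a}\bar v^2\partial_tw-c\dv_{\bar g}(\bar v^2\nabla w)+(k-1)\bar v^{k+1}w+\bar f\bar vw=\bar v\,(2\bar u\vartheta+\d_x\bar f).
\]
Pair this with $p|w|^{p-2}w$, using a metric $\bar g_1(x)\in[g_1]$. By convexity,
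\[
p|w|^{p-2}\langle w,\dv(\bar v^2\nabla w)\rangle\leq\dv(\bar v^2\nabla|w|^p).
\]
For $p=1$ this is Kato's inequality, in the sense of distributions.

Since $E_1$ has rank $p$, the density $|w|^p\vol_{\bar g_1}$ does not depend on $\bar g_1$. Therefore $\bar v^2\nabla|w|^p\,\vol_{\bar g}\vol_{\bar g_1}$ is a globally defined vector density on $M$, and its divergence integrates to zero. We obtain
\begin{multline*}
\frac{\d}{\d t}\int v^2|w|^p+\int\big(2uv+p(k-1)v^{k+1}+pfv\big)|w|^p\\
\leq p\int v|w|^{p-1}\big(2u|\vartheta|+|\D f|\big).
\end{multline*}
Set $e(f)=\int|\D f|^pf^{1-p}$. Young's inequality gives
\[
\frac{\d}{\d t}\int v^2|w|^p+p(k-1)\int v^{k+1}|w|^p\leq C\int uv+Ce(f).
\]
Now $2\int uv=-\frac{\d}{\d t}\int v^2$. Hence the average of $\int v^{k+1}|w|^p$ over $[0,T]$ is at most $C/T+Ce(f)$.

Let $f_\infty=\kappa^{(q+2)/2}$. Mollify $\bar f_\infty$ in $y$ in each chart and patch with a partition of unity. This gives uniformly bounded smooth $f_j\geq0$ with $f_j\to f_\infty$ and $\D f_j\to0$ in $L^p$. If $\varepsilon_j\to0$ slowly enough, then $e(f_j+\varepsilon_j)\to0$. Evaluating the corresponding solutions at suitable times, we find $0<v_j\leq C_0$ with
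\[
\Box v_j+v_j^k\geq f_j,\qquad \int\big|\D\big(v_j^{(k+1)/p}\big)\big|^p\to0 .
\]

By the Poincar\'e inequality in $x$, a weak-$*$ limit $v$ of the $v_j$ is invariant. In each chart, $\bar v(y)\geq0$ satisfies $-c\Delta_{\bar g}\bar v+C\bar v\geq\bar f_\infty$ weakly. By the strong minimum principle, $\bar v$ either vanishes almost everywhere or is locally essentially bounded away from zero. It cannot vanish in a chart where $\kappa\neq0$. As $M$ is connected and compact, $C^{-1}\leq v\leq C$ almost everywhere. The holonomy of $\F_1$ preserves the measurable metric $v^{4/(q-2)}g_2$, so it is bounded.
\end{proof}

\subsection{Lifting hyperspheres}

In this subsection $q\geq3$ and $\F_1$ does not have bounded holonomy. Apply Lemma~\ref{density} to the square root of the norm of the leafwise Weyl tensor. For $q=3$ use the cube root of the norm of the Cotton tensor instead. It follows that the leaves of $\F_2$ are conformally flat. Liouville's theorem then gives a submersion $D:\tM\to\Sph^q$ which is constant along $E_1$ and conformal along $E_2$. It is equivariant for an action of $\Gamma$ on $\Sph^q$ by M\"obius transformations.

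A \textit{lift} of a round hypersphere $S\subset\Sph^q$ is a map $s:S\to\tM$ tangent to $E_2$ with $D\circ s=\Id$. It is determined by one of its values. Since $S$ is compact and simply connected, lifts persist when $S$ and that value are perturbed. Let $\d S$ be the M\"obius invariant measure on the space of hyperspheres. We use product charts $B_1\times B_2\Subset\tM$ in which $B_2$ is a round ball and $D$ is the second projection.

The estimate below is a form of the mass transport principle. It is where the compactness of $M$ enters.

\begin{lemma}\label{spheres}
Assume \textup{(H)}. For almost every $S$ meeting $B_2$, the set of $x\in B_1$ for which $S$ has no lift through $\{x\}\times B_2$ has Hausdorff dimension zero. It is empty if $p=1$.
\end{lemma}

\begin{proof}
Let $\A(s)$ be the $g_2$-area of a lift $s$. By compactness of $M$, each point of $\tM$ is the centre of a plaque of fixed size which is M\"obius equivalent to a Euclidean ball with bounded distortion. A lifted sphere through that point lies in the plaque or has area at least $C^{-1}$ in it. Consequently $s(S)$ has diameter at most $C(1+\A(s))$. It also meets at most $C(1+\A(s))$ translates of $B_1\times B_2$ under $\Gamma$.

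Write $\A(x,S)$ for the area of the lift through $\{x\}\times B_2$, and put $\A(x,S)=\infty$ if there is none. By the diameter bound and the Arzel\`a--Ascoli theorem, $\A$ is continuous with values in $(0,\infty]$. Let $\Theta$ be a smooth cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. Put $\eta_T=\Theta(\A/T)$, which is smooth. We claim that
\begin{equation}\label{transport}
\int\!\!\int_{B_1}|\d_x\eta_T|^p\,\d x\,\d S\to0\qquad(T\to\infty).
\end{equation}

All lifts form a manifold $\mathcal L$ on which $\Gamma$ acts freely and properly. The lifts of a fixed $S$ form a conformal $p$-manifold. On it each evaluation $\mathrm{ev}_y:s\mapsto s(y)$ is a conformal open embedding into $D^{-1}(y)$. Along this manifold
\[
\d\A=(q-1)\int_S\mathrm{ev}_y^*\vartheta\;\d a(y),
\]
where $\d a$ is the area element of the lift. H\"older's inequality gives the following inequality of $\Gamma$-invariant densities:
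\[
|\d\eta_T|^p\leq\frac C\A\,\mathbf 1_{\{T\leq\A\leq2T\}}\int_S\mathrm{ev}_y^*\vol_{g_1}\;\d a(y).
\]
For $T\geq1$, an orbit in $\mathcal L$ with $\A\geq T$ contains at most $C\A$ lifts through our chart. This cancels the factor $1/\A$ when we pass to $\mathcal L/\Gamma$.

For $z\in\tM$ define a measure $m_z$ on the hyperspheres through $y=D(z)$ by $\d a(y)\,\d S=\d m_z(S)\,\vol_{g_2}(y)$. Changing variables from $(s,y)$ to $(z,S)$, with $z=s(y)$, we bound the integral in~\eqref{transport} by
\[
C\int_M m_z\{S: S\text{ has a lift through }z\text{ with }T\leq\A\leq2T\}\,\vol(z).
\]
In stereographic coordinates with $y=\infty$, the measure $m_z$ is a multiple of Crofton's measure on affine hyperplanes. The hyperspheres not contained in the plaque centred at $z$ become the hyperplanes meeting a bounded set. They therefore have $m_z$-measure at most $C$. Dominated convergence proves~\eqref{transport}.

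Along a sequence $T\to\infty$ we thus have $\d_x\eta_T\to0$ in $L^p(B_1)$ for almost every $S$. The functions $\eta_T$ converge pointwise to the indicator function of $G_S=\{x:\A(x,S)<\infty\}$. So for almost every $S$ the set $G_S$ is null or of full measure. It follows that
\[
\kappa(z)=m_z\{S:S\text{ has no lift through }z\}
\]
is a bounded invariant density of weight $1$ on $M$. By Lemma~\ref{density} it vanishes almost everywhere. So $G_S$ has full measure for almost every $S$.

Then $\eta_T\to1$ in $W^{1,p}(B_1)$, while $\eta_T=0$ off $G_S$. For $p=1$ the convergence is uniform, so $G_S=B_1$. For $p\geq2$ the complement of $G_S$ has zero $p$-capacity in $\R^p$. It therefore has Hausdorff dimension zero~\cite[Chapter 2]{HKM}.
\end{proof}

\begin{lemma}\label{embed}
Assume \textup{(H)}. If $p\geq3$, assume also that $\F_2$ does not have bounded holonomy. Then there is a simply connected conformal $p$-manifold $Q$ with a conformal $\Gamma$-action and an equivariant open embedding $(\pi,D):\tM\to Q\times\Sph^q$. The map $\pi$ is constant along $E_2$ and conformal along $E_1$. If $p=1$, then $Q=\R$ and the image contains $\R\times S$ for almost every $S$.
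\end{lemma}

\begin{proof}
Take a countable atlas and, for each chart, a countable dense set of hyperspheres as in Lemma~\ref{spheres}. Call a leaf of $\F_2$ in $\tM$ \textit{good} if all these hyperspheres lift through all its plaques in the respective charts. The other leaves meet each transversal in a set of Hausdorff dimension zero. For $p=1$ all leaves are good.

\textit{Step 1.} We show that $D$ is injective with dense image on a good leaf $N$. For a round ball $B$ inside a plaque of $N$, let $W_B\subset N$ be the union of the lifted spheres meeting $B$. It is open and $D(W_B)$ is dense.

Suppose that two such lifts $s,s'$ differ at a point of $S\cap S'$. After a perturbation $S$ and $S'$ are transverse, and then $s\neq s'$ on the whole connected sphere $S\cap S'$. Choose a third hypersphere $S''$ which lifts through $B$ and meets each of $S\cap D(B)$, $S'\cap D(B)$ and $S\cap S'$. This is possible because $q\geq3$ and the liftable spheres are dense. The sets $S''\cap S$ and $S''\cap S'$ are connected, so the lift of $S''$ agrees with $s$ and $s'$ on them. This is a contradiction on $S\cap S'\cap S''$. So $D$ is injective on $W_B$.

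If $B'\subset B$, it follows that $W_{B'}$ is dense in $W_B$. Hence the closure of $W_B$ is independent of $B$ and equals $N$. A local homeomorphism which is injective on a dense open set is injective.

\textit{Step 2.} Failure of injectivity passes to nearby leaves by holonomy. So $D$ is injective on every leaf. The leaf space $Q^*$ of $\F_2$ in $\tM$ is therefore a possibly non-Hausdorff conformal manifold, and $\tM\to Q^*\times\Sph^q$ is injective. Two distinct leaves whose images under $D$ intersect are separated in $Q^*$, since no leaf meets a fibre of $D$ twice. In particular, a good leaf is separated from every other leaf.

For $p=1$ it follows that $Q^*$ is Hausdorff. It is a line, since $\tM$ is simply connected and the leaves are connected. The image of a leaf is connected and dense, so it meets every hypersphere. By Lemma~\ref{spheres}, almost every $S$ is contained in all these images.

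\textit{Step 3.} Let $p\geq2$, and let $a,a'\in Q^*$ be non-separated. Choose a coordinate ball $U'$ about $a'$ whose boundary sphere consists of good leaves. Then choose a ball $U$ about $a$ disjoint from that sphere. The boundary of $U\cap U'$ in $U$ contains no good leaf, so it has dimension zero and does not disconnect $U$. Hence $U\cap U'$ is the complement in $U$ of a closed set of dimension zero.

The transition map on $U\cap U'$ is bounded, injective and conformal. It extends to a conformal embedding of $U$ taking $a$ to $a'$. For $p=2$ this is Painlev\'e's theorem. For $p\geq3$ it is Liouville's theorem, since $Q^*$ is conformally flat by Lemma~\ref{density} with the two foliations interchanged.

These extensions fix the good leaves, which are dense. So being non-separated is a closed equivalence relation, given locally by graphs of conformal diffeomorphisms. The quotient is a Hausdorff conformal manifold. Identified leaves have disjoint images under $D$, so injectivity is retained. Let $Q$ be the universal cover of this quotient, and lift the projection and the action.
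\end{proof}

\subsection{Aspherical conformal products}

\begin{prp}\label{riem}
Under \textup{(H)}, every conformal product structure on $M$ is Riemannian.
\end{prp}

\begin{proof}
We may assume $p\leq q$. For $q\leq2$ we appeal to known classifications, applied to a finite cover on which $E_1$ and $E_2$ are oriented.

If $p=q=1$, the cover is a torus, contrary to (H). If $(p,q)=(1,2)$, then $\F_1$ is a transversely holomorphic flow. By Brunella and Ghys~\cite{Br,Gh}, a closed $3$-manifold with such a flow is Seifert fibred, or a torus bundle over the circle, or not aspherical. Again (H) fails.

If $p=q=2$, the cover is a compact complex surface whose tangent bundle splits holomorphically. By Beauville~\cite[Theorem C]{Be}, either it is a Hopf surface, or its universal cover is a product compatibly with the splitting. Hopf surfaces are not aspherical, so Lemma~\ref{product} applies.

Let $q\geq3$. By Lemma~\ref{product} we may assume that $\F_1$ does not have bounded holonomy, and that the same holds for $\F_2$ if $p\geq2$. We derive a contradiction. Identify $\tM$ with the open set $\Omega\subset Q\times\Sph^q$ given by Lemma~\ref{embed}, and let $\Omega_1,\Omega_2$ be its projections.

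A domain in a sphere which omits two points carries the continuous M\"obius invariant metric
\[
\sup_{a,b}\frac{|a-b|}{|y-a||y-b|}\,|\d y|,
\]
where $a,b$ range over the omitted points. Such a metric on $\Omega_2$ would bound the holonomy of $\F_1$. So $\Omega_2$ omits at most one point.

\textit{The case $p\geq2$.} The group $\Conf(Q)$ preserves no metric, so $Q$ is $\R^p$ or $\Sph^p$. Thus $\Omega\subset\Sph^p\times\Sph^q$, and $\Gamma$ is discrete in $\Conf(\Sph^p)\times\Conf(\Sph^q)$. The set $\Omega_1$ also omits at most one point. If both projections omit a point, then $\Gamma\subset\Sim(\R^p)\times\Sim(\R^q)$, and~\eqref{aus} contradicts~\eqref{cd}.

The remaining argument is symmetric in the two factors, so suppose that $\Omega_1=\Sph^p$. By~\eqref{cd} there are distinct $\gamma_k\in\Gamma$ which converge on $\Sph^q$ to a M\"obius map $h$. They diverge on $\Sph^p$. After passing to a subsequence, there are points $x^\pm$ such that $\gamma_k^{-1}x\to x^-$ for all $x\neq x^+$. Choose $y$ with $(x^-,y)\in\Omega$ and $hy\in\Omega_2$. Then choose $x\neq x^+$ with $(x,hy)\in\Omega$. Both $(\gamma_k^{-1}x,y)$ and its image under $\gamma_k$ converge in $\Omega$. This contradicts the properness of the action.

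\textit{The case $p=1$.} Each slice $I_y=\{x:(x,y)\in\Omega\}$ is an interval. Otherwise there are $x_1<x<x_2$ with $x_1,x_2\in I_y$ and $x\notin I_y$. For a generic small ball $B$ about $y$, the boundary of $[x_1,x_2]\times B$ lies in $\Omega$. It encloses the omitted point $(x,y)$, so $H_q(\Omega)\neq0$, although $\Omega$ is contractible.

A partition of unity now gives a section of $\Omega\to\Omega_2$. So $\Omega_2$ is contractible, hence equal to $\R^q$, and $\Gamma$ acts on it by similarities. Let $\Gamma^+$ be the subgroup preserving the orientation of $Q=\R$. As the holonomy of $\F_1$ is unbounded, some $\gamma\in\Gamma^+$ contracts $\R^q$. Let $y_0$ be its fixed point. Then $\gamma$ acts freely on $I=I_{y_0}$, so $I\times\{y_0\}$ covers a closed leaf of $\F_1$.

For $x\in I$, the sequence $\gamma^{-k}x$ tends to an endpoint $a$ of $I$. Suppose $a$ is finite, and choose $y$ with $(a,y)\in\Omega$. Then $(\gamma^{-k}x,y)$ and its image $(x,\gamma^ky)$ under $\gamma^k$ both converge in $\Omega$, contradicting properness. So we may assume $a=-\infty$.

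Let $\delta\in\Gamma^+$. For large $k$ we have $\gamma^{-k}x\in\delta I$. Hence the points $(x,\gamma^k\delta y_0)=\gamma^k(\gamma^{-k}x,\delta y_0)$ project into the same closed leaf. They converge to $(x,y_0)$ within a transversal, which is possible only if $\delta y_0=y_0$. So $\Gamma^+$ acts freely and properly on the interval $I$ and is cyclic. This contradicts (H).
\end{proof}

\subsection{Geodesic rigidity}

We can now state the main results.

\begin{thm}\label{criterion}
A closed manifold of dimension $n\geq2$ fails to be rigid if and only if it carries a conformal product structure or a Riemannian pair. If its fundamental group is infinite, it is rigid if and only if it carries no conformal product structure.
\end{thm}

\begin{proof}
Either structure gives two distinct Weyl structures with the same geodesics. For $n\geq3$ the converse is Proposition~\ref{reduction}. Surfaces with $\chi<0$ are rigid by~\cite{Me}, applied to the orientation cover if necessary. Those with $\chi=0$ carry flat local product metrics, and those with $\chi>0$ carry Beltrami's pairs. Finally, by Matveev's theorem~\cite{Ma}, a closed manifold with infinite fundamental group and a Riemannian pair carries a local product metric. Such a metric defines a conformal product structure.
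\end{proof}

Theorem~\ref{criterion} and Proposition~\ref{riem} together give:

\begin{thm}\label{aspherical}
Let $M$ be a closed aspherical manifold of dimension $n\geq2$ whose fundamental group has no non-trivial abelian normal subgroup. Then the Weyl structures on $M$ are determined by their unparametrised geodesics if and only if no Riemannian metric on $M$ has reducible holonomy.
\end{thm}

\begin{cor}\label{cor}
Let $M$ be a closed aspherical manifold of dimension $n\geq2$ with word-hyperbolic fundamental group, for instance a closed manifold admitting a metric of negative sectional curvature. Then every conformal connection on $M$ preserves only one conformal structure, and two conformal connections with the same unparametrised geodesics are equal.
\end{cor}

\begin{proof}
The group $\Gamma$ is torsion-free, hyperbolic and not cyclic, so (H) holds. A metric with reducible holonomy would make $\tM$ a Riemannian product of two complete non-compact manifolds. Such a product contains an isometrically embedded Euclidean quadrant, so it is not Gromov hyperbolic.
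\end{proof}

\begin{rmk}
The hypotheses cannot be dropped. Let $\Sigma$ be a closed oriented hyperbolic surface. The product $\Sigma\times\Sph^2$ has hyperbolic fundamental group and is not rigid. The unit tangent bundle of $\Sigma$ is aspherical, and its fibres and weak stable foliation form a conformal product structure. So it is not rigid either. But it is a Seifert manifold with non-zero Euler number and infinite fundamental group. By~\cite{Ma2} it has no Riemannian pair, and hence no metric with reducible holonomy. Thus rigidity for Weyl structures is strictly stronger than rigidity for metrics.
\end{rmk}

\begin{rmk}
For $q\geq3$, Lemma~\ref{density} shows that $\F_1$ has bounded holonomy or is transversely M\"obius. For transversely analytic conformal foliations, the corresponding dichotomy is due to Tarquini~\cite{Ta}. If $M$ is simply connected, the second alternative makes $D$ a fibre bundle over $\Sph^q$ with flat connection $E_2$. So in both cases $M$ is globally a product. This proves the smooth globalisation conjecture of Jiang~\cite{J2}, who obtained the analytic case in this way from Tarquini's theorem.
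\end{rmk}

\begin{rmk}
We have not classified the closed manifolds outside (H) which carry conformal product structures. For infinite fundamental groups, Theorem~\ref{criterion} reduces the remaining cases of the rigidity problem to this question.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Be} A.~Beauville, \textit{Complex manifolds with split tangent bundle}, Complex analysis and algebraic geometry, de Gruyter, 2000, 61--70.

\bibitem{BM} F.~Belgun, A.~Moroianu, \textit{Weyl-parallel forms, conformal products and Einstein--Weyl manifolds}, Asian J. Math. \textbf{15} (2011), 499--520.

\bibitem{BH1} R.~Blumenthal, J.~Hebda, \textit{De Rham decomposition theorems for foliated manifolds}, Ann. Inst. Fourier \textbf{33} (1983), 183--198.

\bibitem{BH2} R.~Blumenthal, J.~Hebda, \textit{Ehresmann connections for foliations}, Indiana Univ. Math. J. \textbf{33} (1984), 597--611.

\bibitem{BoM} A.~Bolsinov, V.~Matveev, \textit{Splitting and gluing constructions for geodesically equivalent pseudo-Riemannian metrics}, arXiv:0904.0535; published version in Trans. Amer. Math. Soc. \textbf{363} (2011).

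\bibitem{Br} M.~Brunella, \textit{On transversely holomorphic flows I}, Invent. Math. \textbf{126} (1996), 265--279.

\bibitem{BG} M.~Brunella, \'E.~Ghys, \textit{Umbilical foliations and transversely holomorphic flows}, J. Differential Geom. \textbf{41} (1995), 1--19.

\bibitem{Ca} Y.~Carri\`ere, \textit{Flots riemanniens}, Ast\'erisque \textbf{116} (1984), 31--52.

\bibitem{Fe} J.~Ferrand, \textit{The action of conformal transformations on a Riemannian manifold}, Math. Ann. \textbf{304} (1996), 277--291.

\bibitem{Fr} D.~Fried, \textit{Closed similarity manifolds}, Comment. Math. Helv. \textbf{55} (1980), 576--582.

\bibitem{Gh} \'E.~Ghys, \textit{On transversely holomorphic flows II}, Invent. Math. \textbf{126} (1996), 281--286.

\bibitem{HKM} J.~Heinonen, T.~Kilpel\"ainen, O.~Martio, \textit{Nonlinear potential theory of degenerate elliptic equations}, Oxford Univ. Press, 1993.

\bibitem{IW} N.~Ikeda, S.~Watanabe, \textit{Stochastic differential equations and diffusion processes}, 2nd ed., North-Holland, 1989.

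\bibitem{J1} X.~Jiang, \textit{Conformal product structures on compact manifolds with constant sectional curvature}, arXiv:2605.19818.

\bibitem{J2} X.~Jiang, \textit{Classification of analytic conformal product structures}, arXiv:2610.29444.

\bibitem{Ko} M.~Kourganoff, \textit{Similarity structures and de Rham decomposition}, Math. Ann. \textbf{373} (2019), 1075--1101.

\bibitem{Ma} V.~Matveev, \textit{Hyperbolic manifolds are geodesically rigid}, Invent. Math. \textbf{151} (2003), 579--609.

\bibitem{Ma2} V.~Matveev, \textit{Three-dimensional manifolds having metrics with the same geodesics}, Topology \textbf{42} (2003), 1371--1395.

\bibitem{Ma3} V.~Matveev, \textit{On projectively equivalent metrics near points of bifurcation}, arXiv:0809.3602.

\bibitem{MT1} V.~Matveev, P.~Topalov, \textit{Trajectory equivalence and corresponding integrals}, Regul. Chaotic Dyn. \textbf{3} (1998), 30--45.

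\bibitem{MT2} V.~Matveev, P.~Topalov, \textit{Metric with ergodic geodesic flow is completely determined by unparameterized geodesics}, Electron. Res. Announc. Amer. Math. Soc. \textbf{6} (2000), 98--104.

\bibitem{Me} T.~Mettler, \textit{Geodesic rigidity of conformal connections on surfaces}, Math. Z. \textbf{281} (2015), 379--393; arXiv:1410.8501.

\bibitem{MP} A.~Moroianu, M.~Pilca, \textit{Conformal product structures on compact Einstein manifolds}, arXiv:2504.07886.

\bibitem{Ra} M.~S.~Raghunathan, \textit{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{Ta} C.~Tarquini, \textit{Feuilletages conformes}, Ann. Inst. Fourier \textbf{54} (2004), 453--480.

\end{thebibliography}

\end{document}
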